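# Weak Büchi data automata: a short proof that nonemptiness is in NP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kara, Schwentick and Tan proved that nonemptiness of weak Büchi data automata is in 2-NEXPTIME, by reducing it to the problem for finite data words. We give a short direct proof of a stronger statement: both problems are NP-complete. The idea is to colour the data classes with polynomially many colours so that adjacent classes get different colours. The classes can then be cut apart and reassembled freely, and only a counting problem remains. We also give a short proof of the logical characterisation of these automata, and deduce that the corresponding two-variable logics have NEXPTIME-complete satisfiability problems.

## 1. Introduction

### Previous results

Kara, Schwentick and Tan [1] introduced weak data automata (WDA) on finite data words and weak Büchi data automata (WBDA) on infinite ones. Their main theorem [1, Theorem 7] states that WBDA nonemptiness is in 2-NEXPTIME.

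Their proof is a nondeterministic polynomial-time reduction to WDA nonemptiness. It defines two kinds of finite witnesses, one of which involves four kinds of classes. It extracts a witness from an infinite word, unravels a witness while reassigning its data values, and builds automata that recognise witnesses. It then invokes the 2-NEXPTIME algorithm of David, Libkin and Tan [3] for finite words.

An earlier proof of the same bound, using Presburger automata over exponential alphabets, is due to Kara and Tan [2]. Wu [5] treats a more general model, with larger bounds. For automata that cannot compare neighbouring data values, NP bounds are known on finite trees [4], and on infinite words without key constraints [2].

For the full model I know of no bound better than 2-NEXPTIME, even on finite words, where [1] leaves the exact complexity open. The best bound I know for satisfiability of FO²(+1,∼) on finite data words is also 2-NEXPTIME [6].

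### What is new

**Theorem 1.** *Nonemptiness is NP-complete for WBDA and for WDA.*

This contains the 2-NEXPTIME bound of [1]. It also gives a reduction from WBDA to WDA nonemptiness, now in deterministic polynomial time.

The proof, in Sections 2–5, works directly on infinite words and uses no earlier result on data words. It relies on two textbook facts: Euler's theorem on walks in directed multigraphs, and membership in NP of deciding whether a system of linear inequalities with integer coefficients has an integer solution [11].

The new step is Lemma 2. We colour whole classes *before* counting. Every way of matching the counted pieces to their places is then valid, so no conflict between neighbouring data values ever needs repair. Allowing the count ∞ handles infinite words in the same step.

Section 6 treats the logic and is not needed for Theorem 1.

### Credit for ideas

Cutting words into zones and counting them goes back to [7, 3]. Lemma 1 adapts two preliminary transformations from [1], and is proved here in full. Lemma 3 is the argument of Eisenbrand and Shmonin [10]; small supports are used for a similar purpose in [4]. Bounded-degree colouring is familiar in two-variable logic [9], and has been used to reassign data values to zones [8].

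## 2. Definitions

A *data word* is a finite or infinite sequence $(a_1,d_1)(a_2,d_2)\cdots$, with letters $a_i$ from a finite alphabet $\Sigma$ and data values $d_i$ from an infinite set. A *class* is the set of all positions carrying one value. The *flag* of position $i$ is $\top$ if $d_{i+1}$ exists and equals $d_i$, and is $\bot$ otherwise.

An automaton has a finite state set $Q$, an initial state $q_0$, final states $F$, and a set $\Delta$ of transitions. Each transition has a source state, an input letter, a flag, an output letter from a finite alphabet $\Gamma$, and a target state. It is *accepting* if its target is in $F$. The automaton also has constraints of three kinds on the outputs within a class:

- *key:* $\gamma$ occurs at most once;
- *inclusion:* if $\gamma$ occurs, then so does some letter of a given set $R\subseteq\Gamma$;
- *denial:* $\gamma$ and $\gamma'$ do not both occur.

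A data word is accepted if some path from $q_0$ reads its letters and flags, satisfies the constraints in every class, and ends in $F$ (for WDA) or visits $F$ infinitely often (for WBDA). The convention of [1] that runs never return to $q_0$ can be enforced by deleting transitions.

Call a multiset of transitions *legal* if its outputs satisfy the constraints. Legality depends only on whether each multiplicity is 0, 1, or at least 2.

A WBDA is thus nonempty exactly when it has a *computation*: an infinite sequence $(t_1,d_1)(t_2,d_2)\cdots$ such that

- **(C1)** $t_1t_2\cdots$ is a path from $q_0$ with infinitely many accepting transitions;
- **(C2)** $d_i=d_{i+1}$ if and only if $t_i$ has flag $\top$;
- **(C3)** the multiset of transitions in each class is legal.

A *zone* is a maximal interval of positions with the same value. A *block* is a finite nonempty path whose last flag is $\bot$ and whose other flags are $\top$. By (C2), the transitions of a finite zone form a block.

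Fix a WBDA, and put $n=|Q|$, $m=|\Delta|$ and $\ell=2mn$. Counts lie in $\mathbb N\cup\{\infty\}$, with $0\cdot\infty=0$.

## 3. Almost all classes can be made small

**Lemma 1.** *If there is a computation, then there is one with at most $3n^2+1$ designated "special" classes in which every other ("ordinary") class has at most $\ell$ positions.*

*Proof.* In each class, mark the first occurrence of each transition. An unmarked position repeats an output within its class, so that output has no key constraint. Hence deleting or duplicating unmarked positions keeps a class legal. Call a finite zone *spare* if it has no marked position.

For each pair of states $(p,q)$, choose spare zones leading from $p$ to $q$ in three different classes. If fewer than three classes have such a zone, choose one in each class that does. Declare the classes of the chosen zones special.

If some class contains infinitely many accepting positions, also declare one such class $C_*$ special. An infinite zone contains all but finitely many positions, so it can only lie in $C_*$.

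Now make two changes.

1. From left to right, replace each spare zone of an ordinary class by a copy of a chosen zone with the same source and target, copying its data value too. There are three candidates with distinct values, since otherwise the class would be special. Take one whose value differs from those of both current neighbours. Afterwards every zone of an ordinary class contains a marked position, so each ordinary class has at most $m$ zones.

2. In each zone of an ordinary class, repeatedly delete any interval of unmarked $\top$-positions whose transitions form a cycle.

An ordinary class now has at most $2m$ positions that are marked or flagged $\bot$. Its other positions form intervals of length less than $n$, each immediately followed by one of those positions. So the class has at most $2mn$ positions.

Both changes preserve (C2), (C3), and the property of being a path from $q_0$. If $C_*$ exists, its accepting positions all survive. Otherwise infinitely many classes contained an accepting position. Each of them contained a marked one, and marked positions survive. So (C1) holds too. ∎

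## 4. Colour, then count

Fix disjoint sets $S$ of $3n^2+1$ *special colours* and $O$ of $2\ell+1$ *ordinary colours*.

The *summary* of a block records its source, its target, and whether it contains an accepting transition. If it does, we call the summary accepting. We give every summary the flag $\bot$.

Define a directed graph $G$ of polynomial size. Its vertex set $V$ consists of

- the *special vertices* $(c,t)$, with $c\in S$ and $t$ a transition;
- the *ordinary vertices* $(c,t)$, with $c\in O$ and $t$ one of the $2n^2$ possible summaries.

There is an edge $(c,t)\to(c',t')$ when the target of $t$ is the source of $t'$ and

$$c=c'\iff t\text{ has flag }\top. \tag{1}$$

A vertex $(c,t)$ is *initial* if $t$ has source $q_0$, and *accepting* if $t$ is accepting. A *skeleton* is an infinite walk $y$ in $G$ that starts at an initial vertex and visits accepting vertices infinitely often. Write $|y|_v$ for its number of visits to $v$.

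A *pattern* $P$ is an ordinary colour $c$ together with a list of blocks, of total length at most $\ell$, whose transitions form a legal multiset. A block of $P$ with summary $t$ *fits* the vertex $(c,t)$. For an ordinary vertex $v$, let $a_P(v)\le\ell$ be the number of blocks of $P$ that fit $v$. There are finitely many patterns. Each has polynomial size and can be checked in polynomial time.

**Lemma 2.** *There is a computation if and only if there are a skeleton $y$ and multiplicities $z_P\in\mathbb N\cup\{\infty\}$ such that*

- **(a)** *for each $c\in S$, the multiset $t\mapsto |y|_{(c,t)}$ is legal;*
- **(b)** *for each ordinary vertex $v$, we have $|y|_v=\sum_P z_P\,a_P(v)$.*

*Proof.* Take a computation as in Lemma 1. Call two distinct classes adjacent if they contain neighbouring positions. Give the special classes distinct colours from $S$. An ordinary class is adjacent to at most $2\ell$ classes. So we can colour the ordinary classes greedily from $O$, in order of first occurrence, with adjacent classes receiving different colours.

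Replace each position of a special class by its colour and transition. Replace each zone of an ordinary class by its colour and summary. The colouring ensures (1), so the result is a skeleton. It satisfies (a) by (C3). Each ordinary class determines a pattern, and (b) holds when $z_P$ is the number of ordinary classes with pattern $P$.

Conversely, suppose that (a) and (b) hold. Take $z_P$ copies of each pattern $P$. Give each copy its own data value, and give each special colour a further value of its own.

By (b), for each ordinary vertex $v$, two countable sets have the same size: the visits of $y$ to $v$, and the blocks in these copies that fit $v$. Choose **any** bijection between them, and replace each visit by its block, carrying the value of its copy. Replace each visit to a special vertex $(c,t)$ by $t$, carrying the value of $c$.

The result satisfies (C1) because $y$ is a skeleton. Each class is either one complete copy of a pattern or the set of all positions of one special colour, so (C3) holds.

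Condition (C2) is clear inside a block. Between consecutive pieces it follows from (1). A piece ending in $\top$ is a special transition, and the next piece has the same colour and hence the same value. After a piece ending in $\bot$, the colour changes and hence so does the value. ∎

## 5. Solving the counting problem

Let $D$ be the number of ordinary vertices.

**Lemma 3.** *In Lemma 2 we may require that at most $D+4D^2\ell$ of the $z_P$ are nonzero.*

*Proof.* The terms $z_Pa_P$ with $z_P=\infty$ sum to a vector with entries $0$ and $\infty$. At most $D$ of them suffice to give this vector, one for each infinite entry.

The remaining terms sum to a vector in $\mathbb N^D$. Express it with finite multiplicities using as few patterns as possible, say $r$.

Suppose that two different subsets $X,Y$ of these patterns satisfy $\sum_{P\in X}a_P=\sum_{P\in Y}a_P$. We may assume that they are disjoint and that $X\neq\emptyset$. Subtract $\min_{P\in X}z_P$ from each multiplicity in $X$, and add it to each multiplicity in $Y$. This preserves the sum and eliminates a pattern, a contradiction.

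So the $2^r$ subset sums are distinct. They lie in $\{0,\dots,r\ell\}^D$, and therefore

$$r\le D\log_2(1+r\ell)\le 2D\sqrt{r\ell}.$$

Thus $r\le4D^2\ell$. ∎

### Proof of Theorem 1

**Infinite words.** Conditions (a) and (b) depend only on visit counts. Given a skeleton, let $I$ be the set of vertices it visits infinitely often. Cut it at a vertex $s'\in I$, after all visits outside $I$. Any two vertices of $I$, equal or not, are joined by a nonempty walk inside $I$. So there is a nonempty closed walk $W$ at $s'$, of length at most $|V|^2$, that visits exactly $I$.

Replacing the tail by repetitions of $W$ changes no count. Hence it suffices to consider skeletons made of a finite walk from an initial vertex $s$ to $s'$, followed by $W^\omega$.

We describe the finite walk by its edge set $E$ and its edge multiplicities $x_e\ge1$ for $e\in E$. Let $\operatorname{out}(v)$ and $\operatorname{in}(v)$ be the sums of the $x_e$ over the edges leaving and entering $v$. Euler's theorem says that these data come from a walk from $s$ to $s'$ exactly when every edge of $E$ is reachable from $s$ within $E$ and

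$$\operatorname{out}(v)-\operatorname{in}(v)=[v=s]-[v=s']\qquad(v\in V). \tag{2}$$

Here a bracket is 1 if its condition holds and 0 otherwise. The visit count of $v$ is then $\infty$ if $v$ is on $W$, and $\operatorname{out}(v)$ otherwise.

The algorithm guesses the following objects of polynomial size and checks their stated properties:

- an initial vertex $s$, and a set $E$ of edges that are all reachable from $s$ within $E$;
- a vertex $s'$, and a nonempty closed walk $W$ at $s'$ of length at most $|V|^2$ containing an accepting vertex;
- a number $b(v)\in\{0,1,2\}$ for each special vertex $v$, equal to 2 if $v$ is on $W$, such that each multiset $t\mapsto b(c,t)$ is legal;
- disjoint sets of patterns $\mathcal P_{\rm fin}$ and $\mathcal P_\infty$, with at most $D+4D^2\ell$ members in total, such that an ordinary vertex $v$ is on $W$ exactly when $a_P(v)>0$ for some $P\in\mathcal P_\infty$.

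It then asks for integers $x_e\ge1$ $(e\in E)$ and $z_P\ge0$ $(P\in\mathcal P_{\rm fin})$ that satisfy (2) and, for every $v$ not on $W$,

$$
\begin{aligned}
\operatorname{out}(v)&=\sum_{P\in\mathcal P_{\rm fin}}z_P\,a_P(v) &&\text{if $v$ is ordinary},\\
\operatorname{out}(v)&=b(v) &&\text{if $v$ is special and $b(v)<2$},\\
\operatorname{out}(v)&\ge 2 &&\text{if $v$ is special and $b(v)=2$}.
\end{aligned}
$$

This is an integer linear system of polynomial size, so the whole test is in NP.

A solution yields a skeleton satisfying (a) and (b), with $z_P=\infty$ on $\mathcal P_\infty$ and $z_P=0$ on the patterns not guessed. Conversely, if there is a computation, Lemmas 2 and 3 supply a successful guess, with $b(v)=\min(|y|_v,2)$. So WBDA nonemptiness is in NP.

**Finite words.** Test the empty word separately. Add a sink state with a $\bot$-loop that outputs a new, unconstrained letter. For each $\bot$-transition into $F$, add a copy leading to the sink. Make the sink the only final state.

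A nonempty word accepted by the WDA becomes a word accepted by this WBDA when padded with fresh values. Conversely, cutting a word accepted by the WBDA just after its run enters the sink gives a word accepted by the WDA.

**Hardness.** Given a CNF formula, take an automaton that outputs $\#$ and then any sequence of literals and $\#$'s, with any flags. For each clause, an inclusion constraint says that a class containing $\#$ contains a literal of that clause. Denial constraints forbid complementary literals in one class.

In any accepted word, the class of the first position gives a consistent set of literals meeting every clause. Conversely, a satisfying assignment gives an accepted word with a single class: output $\#$, then the true literals, and then, in the Büchi case, $\#$ forever. ∎

## 6. The logical characterisation

A sentence of EMSO²(+1,∼) consists of existential set quantifiers followed by a first-order sentence with two variables. It may use the letters, the sets, equality, successor and data equality ∼. The logic E∞MSO²(+1,∼) also allows existential quantifiers ranging over infinite sets. We count $\Sigma$ as part of the input.

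Part (i) below is [1, Theorems 3–6]. The tags in its proof refine the markers used there. Part (ii) improves the bound of [6].

**Theorem 2.**

*(i) WDA and EMSO²(+1,∼) define the same languages of nonempty finite data words. WBDA and E∞MSO²(+1,∼) define the same languages of infinite data words. Automata translate to sentences in polynomial time. Sentences translate to automata in doubly exponential time, with exponentially many output letters and constraints.*

*(ii) Satisfiability is NEXPTIME-complete for both logics.*

*Proof.* **From automata to sentences.** Quantify a partition of the positions, with one set for each transition. Two variables suffice to say that the transitions form a path from $q_0$ reading the correct letters and flags. Key and denial constraints are $\forall x\forall y$ sentences, and inclusions are $\forall x\exists y$ sentences. Finally, say that the last transition is accepting, or that there is an infinite set of accepting positions.

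**Normal form.** For the converse, use Scott's normal form. Write the first-order part with existential quantifiers only. Repeatedly replace an innermost subformula $\exists y\,\eta(x,y)$ by $Z(x)$, for a new existentially quantified set $Z$, and add the conjuncts $\forall x\forall y(\eta\to Z(x))$ and $\forall x\exists y(Z(x)\to\eta)$. Treat $\exists x$ symmetrically. The first-order part becomes

$$\forall x\forall y\,\chi_0\ \wedge\ \bigwedge_{i=1}^h\forall x\exists y\,\chi_i, \tag{3}$$

with all $\chi_i$ quantifier-free.

The *type* of a position consists of its letter and its memberships in the quantified sets. The number $N$ of types is at most exponential. Call $y$ *near* $x$ if $|x-y|\le1$, and *far* from $x$ otherwise. The truth of $\chi_i(x,y)$ depends only on the two types, on whether $x\sim y$, and on whether $y$ is $x-1$, $x$, $x+1$ or far from $x$.

**Tags.** In each class, give the first four positions of each type the *ranks* $1,2,3,4$. For each type, select the first four classes containing it, and give all selected classes distinct *names* from $\{1,\dots,4N\}$. In both steps take as many as exist. All other ranks and names are 0.

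The *tag* of a position is the triple of its type, its rank and the name of its class. These tags satisfy:

- **(T1)** In each class, a tag of nonzero rank occurs at most once, and if $(\beta,0,c)$ occurs then so do $(\beta,1,c),\dots,(\beta,4,c)$.
- **(T2)** Names are constant on classes, and each nonzero name occurs in at most one class.
- **(T3)** A type occurring with name 0 also occurs with at least four nonzero names.

Consider any tagging satisfying (T1)–(T3), and let $U$ be the set of tags that occur. For every position $x$ and type $\beta$ we claim:

- **(A)** A class $C$ has a $\beta$-position far from $x$ if and only if it contains a tag of type $\beta$ that no position of $C$ near $x$ carries.
- **(B)** There is a $\beta$-position far from $x$ and outside its class if and only if $U$ contains a tag of type $\beta$ whose name differs from that of $x$ and which no position near $x$ carries.

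Both "if" directions are immediate. For the converses, let $y$ be such a far position.

In (A), if $y$ has nonzero rank, its own tag works. Otherwise $C$ contains four tags of type $\beta$, while at most three positions are near $x$.

In (B), if $y$ has nonzero name, that name occurs only in the class of $y$, and we apply (A) to this class. Otherwise $\beta$ occurs with four names, one of which appears on no position near $x$. This proves the claims.

**Output letters.** The output $\lambda$ at $x$ records:

- the tag of $x$, which we call the tag of $\lambda$;
- which neighbours of $x$ exist, their tags, and which of them lie in the class of $x$;
- a *leader* bit;
- a set $J\subseteq\{1,\dots,h\}$, meant to list the $i$ for which $x$ has a far $\chi_i$-witness in its own class.

There are exponentially many such letters.

**Constraints.** For each tag of nonzero rank, put keys on the letters with that tag and denials between distinct such letters. The rest of (T1) consists of inclusions.

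For (T2), put denials between letters with different names. Also require each letter with nonzero name to have a leader of that name in its class. The transitions will allow only one leader per name.

Let $R(\lambda)$ be the set of letters whose tag differs from all those that $\lambda$ records for near positions in the class of $x$. By (A), the types of the far positions in this class are exactly the types of the letters of $R(\lambda)$ occurring in it. We therefore add:

- a denial between $\lambda$ and each letter of $R(\lambda)$ whose type falsifies $\chi_0(x,y)$ for far $y\sim x$;
- for each $i\in J$, an inclusion from $\lambda$ to the letters of $R(\lambda)$ whose type satisfies $\chi_i(x,y)$ for far $y\sim x$.

**Transitions.** Let $L$ be a repetition-free list of tags whose underlying set $U$ satisfies (T3). The automaton $\mathcal A_L$ guesses the outputs and checks the following.

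1. The outputs agree with the input letters, the flags, the ends of the word, and the adjacent outputs.
2. The list $L$ gives exactly the occurring tags, in order of first occurrence. The leader bit is set exactly at the first occurrence of each name.
3. Among the positions $y$ that are near $x$ or outside its class, all satisfy $\chi_0(x,y)$, and for each $i\in\{1,\dots,h\}\setminus J$ some satisfies $\chi_i(x,y)$. This is evaluated from $\lambda$ and $U$ using (B).
4. Each set required to be infinite is met infinitely often.

A state stores the previous output, the length of the prefix of $L$ seen so far, and a cyclic counter for condition 4. So $\mathcal A_L$ can be built in exponential time.

A model of the sentence, tagged as above, is accepted by some $\mathcal A_L$. Conversely, acceptance by $\mathcal A_L$ yields sets and tags satisfying (T1)–(T3). Then (A) and (B) apply, so the constraints and condition 3 establish (3), while condition 4 makes the required sets infinite.

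The constraints do not depend on $L$. Taking the union of the doubly exponentially many $\mathcal A_L$, with a common new initial state, proves (i).

For (ii), guess $L$, build $\mathcal A_L$, and apply Theorem 1. This takes nondeterministic exponential time. NEXPTIME-hardness already holds for two-variable logic with unary predicates on finite or infinite words without data [12]. ∎
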